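\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}

\title{Self-avoiding walks on percolation clusters:\\ the strong-disorder fixed point to two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equally weighted self-avoiding walks (SAWs) on critical percolation clusters are studied by an expansion in $\eps=6-d$. This equilibrium ensemble has been argued to be non-renormalizable, and the only consistent two-loop series available describes kinetically weighted walks instead. We show that the obstruction disappears once each line of a Feynman diagram carries the random free energy of its small blobs. At the resulting zero-temperature fixed point the end-to-end exponent is $\nu_{p_c}=1/2+\eps/42+143\eps^2/18522+O(\eps^3)$. It lies $5\eps^2/3528$ below the kinetic value, so the two ensembles belong to different universality classes. The entropy of $N$-step walks fluctuates as $N^\chi$ with $\chi=1/2+\eps^2/98+O(\eps^3)$. A comparison with published numerical data is included.
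\end{abstract}

\section{Introduction}

A flexible polymer in a strongly disordered porous medium is commonly modelled by a self-avoiding walk (SAW) on a percolation cluster at the threshold $p_c$. In equilibrium, all $Z_N$ walks of $N$ steps from a given site have the same weight. Their end-to-end distance $R$ and their entropy are expected to obey
\begin{equation}\label{laws}
\overline{\langle R^2\rangle}\sim N^{2\nu_{p_c}},\qquad
\overline{(\ln Z_N)^2}-\big(\overline{\ln Z_N}\big)^2\sim N^{2\chi}.
\end{equation}
Brackets denote the average over walks on one cluster, and the bar denotes the subsequent quenched average over clusters. A walk between two sites stays on the backbone and passes through all singly connected (red) bonds. The fractal dimensions $d_B$ and $d_{\rm red}$ of these sets are known as series in $\eps=6-d$ (Table~\ref{input}).

\begin{table}[ht]
\caption{Percolation results used as input \cite{Bonfim81,Coniglio81,JS00}. Here $u_*$ is the fixed-point value of the coupling $u=g^2/(4\pi)^{d/2}$ of the cubic field theory.}
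\label{input}
\centering
\begin{tabular}{ll}
\hline
$d_B$ & $2+\eps/21-172\eps^2/9261+O(\eps^3)$\\
$d_{\rm red}$ & $2-5\eps/21-653\eps^2/18522+O(\eps^3)$\\
$u_*$ & $2\eps/7+O(\eps^2)$\\
\hline
\end{tabular}
\end{table}

The exponent $\nu_{p_c}$ has been estimated many times from short chains \cite{Grassberger93,Rintoul94,Ordemann00,BJ08}. Chain-growth simulations by Blavatska and Janke \cite{BJ08} gave $0.782(3)$, $0.667(3)$ and $0.586(3)$ in $d=2,3,4$. Fricke and Janke later enumerated much longer walks exactly \cite{FJ12,FJ14,FJ17}. In $d=3$ they recovered the earlier value for $N\lesssim100$, but found $\nu_{p_c}=0.6433(4)$ for $N$ up to $12800$, together with $\chi=0.500(1)$ \cite{FJ14}.

The analytical situation is less satisfactory. Meir and Harris \cite{MH89} obtained $\nu_{p_c}=1/2+\eps/42$ from a replica field theory. Le Doussal and Machta \cite{LDM91} objected that this theory is highly multicritical, since different moments of the partition sum become critical at different fugacities. They argued for a strong-disorder fixed point, at which the walk follows a path of lowest free energy. Such paths have also been studied on hierarchical lattices \cite{Melchert13}.

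Von Ferber \emph{et al.} \cite{Ferber04} reported the second-order term $110\eps^2/21^3$ in the replica theory. Janssen and Stenull \cite{JS07,JS12} then found that with equal (``static'') weights the two-loop subdivergences do not cancel. They conjectured that this ensemble has no asymptotic scaling limit. For ``kinetic'' weights, which are halved at every branching, they derived
\begin{equation}\label{kin}
\nu_{\rm kin}=\frac12+\frac{\eps}{42}+\frac{677}{42^3}\,\eps^2+O(\eps^3).
\end{equation}
To our knowledge, no consistent calculation beyond first order exists for the equilibrium problem (\ref{laws}) itself.

Here we give one. We turn the picture of Ref.~\cite{LDM91} into Feynman rules, show that the two-loop subdivergences cancel, and compute both exponents in (\ref{laws}) in closed form to order $\eps^2$. Reading diagrams as networks on which the walk is placed is an idea of Refs.~\cite{SJO99,JS07}, and we obtain the rules by inclusion and exclusion as Jackson and Read did for spanning trees \cite{JR10}. The new ingredient is the random free energy of the lines. Like those works, this is a perturbative renormalization group derivation and not a mathematical proof. It rests on the usual cubic continuum description of percolation and on the usual scaling equivalence between fixed length and fixed fugacity.

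\section{Construction of the diagrammatic expansion}

We use bond percolation, which is in the same universality class as site percolation. Fix two terminals $0,x$ and a fugacity $K$. If a set $A$ of occupied bonds connects the terminals, the free energy and mean length of the SAWs $\gamma$ between them are
\begin{equation}\label{X}
X(A)=-\ln\sum_{\gamma\subset A}K^{|\gamma|},\qquad
\ell(A)=-\frac{\partial X(A)}{\partial\ln K}.
\end{equation}
Put $F(A)=\exp[-ikX(A)-w\ell(A)]$, with $F(A)=0$ if the terminals are not connected. On any finite lattice, inclusion and exclusion give the identity
\begin{equation}\label{incl}
\overline F=\sum_G p^{|G|}\sum_{A\subset G}(-1)^{|G|-|A|}F(A),
\end{equation}
where $G$ runs over all sets of bonds. If some bond of $G$ lies on no SAW from $0$ to $x$ in $G$, the inner sum vanishes. A chain of bonds in series enters that sum as a single line, either present or absent.

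For $k=w=0$, Eq.~(\ref{incl}) is the low-density expansion of the pair connectedness \cite{Essam80}. Near six dimensions it turns into the cubic field theory of percolation: chains become random walks, and only junctions of three lines are retained \cite{JR10}. We pass to the continuum in the same way, keeping $k$ and $w$.

A line of the continuum theory contains many blobs of the size of the lattice spacing. Each blob has two terminals and multiplies the weight of every walk through it by its own partition sum. The free energy $e$ and the length of a line are therefore sums over many independent small pieces. Summing these insertions gives the propagator
\begin{equation}\label{prop}
\frac1{q^2+\tau+w+i\mu k+\sigma^2k^2/2}
=\int_0^\infty ds\,\exp[-s(q^2+\tau+w)]\;\E\exp(-ike).
\end{equation}
Thus a line of proper time $s$ has length $s$ and a Gaussian free energy with mean $\mu s$ and variance $\sigma^2s$. Different lines are independent, and $\E$ denotes the average over their free energies. The parameters $\tau\propto p_c-p$ and $\mu\simeq\ln(K_c/K)$ measure the distance from criticality.

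The fugacity can tune the mean to zero, but it cannot remove the variance as well. At $\mu=0$, $\sigma^2$ is the mean square free energy of the pieces per unit proper time. A single bond contributes $-\ln K$, a plaquette crossed diagonally contributes $-\ln(2K^2)$, and these cannot both vanish. Hence $\sigma>0$, and $k$ scales like the momentum $q$. All terms omitted from (\ref{prop}), such as $k^3$, $kw$ and $kq^2$, have dimension at least three and are irrelevant.

Temperature is irrelevant too. Suppose that a network of lines has $n$ self-avoiding routes with free energies $Y_1,\dots,Y_n$, each a sum of line variables $e_i$. Then $-\ln\sum_j\exp(-Y_j)$ differs from $\min_jY_j$ by at most $\ln n$, whereas the $Y_j$ and their differences grow like $\sigma\sqrt s$. In the scaling limit,
\begin{equation}\label{min}
X=\min_jY_j,\qquad \ell=\text{length of the minimizing route}.
\end{equation}

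The inverse of the Fourier transform of $\overline F$ at $q=0$ is now
\begin{multline}\label{V}
V=\tau+w+i\mu k+\tfrac12\sigma^2k^2\\
-\sum_G\frac{u^{l}}{S_G}\int\prod_i ds_i\,
\frac{\exp(-\tau\sum_is_i)}{U^{d/2}}
\sum_{A\subset G}(-1)^{|G|-|A|}\,\E F(A).
\end{multline}
Here $G$ runs over the one-particle irreducible cubic self-energy diagrams, with $l$ loops and symmetry number $S_G$. The set $A$ runs over subsets of lines, and $U$ is the determinant produced by the loop momenta. Up to two loops there are three diagrams, each with $S_G=2$.

\begin{itemize}
\item The \emph{bubble} consists of lines 1 and 2 in parallel, and $U=s_1+s_2$.
\item The \emph{nested diagram} has line 1 as one arm. The other arm consists of line 2, the parallel pair 4, 5, and line 3 in series. We put $a=s_1+s_2+s_3$, $b=s_4$, $c=s_5$.
\item The \emph{bridge} has lines 1, 2 at one terminal and lines 3, 4 at the other. Line 5 joins the junction of 1 and 3 to that of 2 and 4. We put $a=s_1+s_2$, $b=s_3+s_4$, $c=s_5$.
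\end{itemize}
For both two-loop diagrams,
\begin{equation}
U=ab+bc+ca.
\end{equation}

\section{The method}

\paragraph{Renormalization.}
In six dimensions only subdiagrams with two or three legs diverge. Let all proper times of such a subdiagram be of order $\delta\to0$.

A subdiagram with three legs can be crossed by a SAW at most once, and its contributions to $X$ and $\ell$ vanish with $\delta$. Only its connectivity matters in the limit. Its logarithmic divergence is therefore that of the ordinary percolation vertex.

A subdiagram with two legs, when it connects them, adds a free energy $X'=O(\delta^{1/2})$ and a length $\ell'=O(\delta)$ to its host line. Let $f(h,\lambda)$ be the average of $F$ over the lines outside the subdiagram when $h$ and $\lambda$ are added in this way. This function is smooth, because the free energy of the host line has a Gaussian density. Hence
\begin{equation}\label{taylor}
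\E f(X',\ell')=f+(\E X')\,\partial_hf+\tfrac12(\E X'^2)\,\partial_h^2f
+(\E\ell')\,\partial_\lambda f+O(\delta^{3/2}),
\end{equation}
with $f$ and its derivatives taken at the origin. The integration measure is $\delta^{-2}d\delta$, so the remainder converges. The first term gives the mass and field renormalizations of percolation. The next three are exactly the terms produced by changes of $\mu$, $\sigma^2$ and $w$.

Since $\partial(\E X')/\partial\mu=\E\ell'$, we have
\[
\E X'=(\E X')_{\mu=0}+\mu\,(\E\ell')_{\mu=0}+O(\delta^{3/2}).
\]
The first term is proportional to $\delta^{1/2}$. It causes a power divergence, which shifts $K_c$ and gives no pole in dimensional regularization. The second term shows that $\mu$ and $w$ have the same renormalization factor. The counterterms thus close on the parameters of (\ref{prop}), and the critical fugacity corresponds to $\mu=0$. We check the cancellation explicitly at two loops below.

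\paragraph{Scaling.}
Let $D$ be the scaling dimension of $w$, and hence of $\mu k$, and let $2\omega$ be that of $\sigma^2k^2$. For connected terminals at distance $R$ and $p=p_c$, the joint law of
\begin{equation}\label{form}
\ell/R^D\quad\text{and}\quad X/(\sigma R^\omega)
\end{equation}
then depends only on $(\mu/\sigma)R^{D-\omega}$.

To return to fixed $N$, note that the factor $K^N$ is then immaterial, so we may take $K=K_c$. The $N$-step walks form a subset of the terms in (\ref{X}). Their free energy at $K_c$ therefore obeys $X_N\geq X(\mu)-\mu N$ for every $\mu=\ln(K_c/K)$.

If $R\ll N^{1/D}$, the choice $\mu=-R^{\omega-D}$ gives a bound of order $NR^{\omega-D}\gg N^{\omega/D}$. If $R\gg N^{1/D}$, choose $\mu=N^{\omega/D-1}$. The positive mean free energy then dominates beyond the distance $N^{1/D}$, so that $X(\mu)\gg N^{\omega/D}=\mu N$. Both extremes are suppressed, and this scaling argument gives
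\begin{equation}\label{nuchi}
\nu_{p_c}=1/D,\qquad \chi=\omega/D.
\end{equation}
The first identification is the one also made in Refs.~\cite{MH89,JS07}.

\paragraph{Extraction of exponents.}
From now on $\mu=0$ and $\sigma=1$. For a network $A$ define
\begin{equation}
L_A=\E\,\ell=\sum_is_i\,\mathsf P(\text{line $i$ is used}),\qquad M_A=\E X^2.
\end{equation}
For any such quantity $O_A$, set to zero if $A$ does not connect the terminals, let
\begin{equation}\label{VO}
V_O=1+\sum_G\frac{u^{l}}{S_G}\int\prod_i ds_i\,
\frac{\exp(-\tau\sum_is_i)}{U^{d/2}}\sum_{A\subset G}(-1)^{|G|-|A|}O_A .
\end{equation}
Then $V_L$ and $V_M$ are the coefficients of $w$ and $k^2/2$ in (\ref{V}). At the fixed point $V_O\propto\xi^{D_O-2+\eta}$, where $\xi$ and $\eta$ are the correlation length and anomalous dimension of percolation. In particular $D_L=D$ and $D_M=2\omega$.

We only need combinations with $\sum_On_O=0$ in which the one-loop terms cancel and a simple pole remains:
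\begin{equation}\label{pole}
\sum_On_O\ln V_O=u^2\tau^{-\eps}\Big[\frac{J}{2\eps}+O(1)\Big]+O(u^3).
\end{equation}
The renormalizations of $u$ and $\tau$ affect this only at order $u^3$. Subtracting the pole leaves $-\frac12Ju^2\ln\tau\simeq Ju^2\ln\xi$. Therefore
\begin{equation}\label{rule}
\sum_On_OD_O=Ju_*^2+O(\eps^3)=\frac{4}{49}J\eps^2+O(\eps^3).
\end{equation}

If $\phi(a,b,c)$ is homogeneous of degree three and produces no logarithmic subdivergence, integration over the common scale of $a,b,c$ gives
\begin{equation}\label{Jdef}
\begin{gathered}
\frac12\int da\,db\,dc\,\frac{\exp[-\tau(a+b+c)]}{U^{d/2}}\,\phi
=\tau^{-\eps}\Big[\frac{J[\phi]}{2\eps}+O(1)\Big],\\
J[\phi]=\int db\,dc\,\frac{\phi}{U^3}\bigg|_{a=1}.
\end{gathered}
\end{equation}
Any of the three variables may be the one set to unity. A singularity $\delta^{-3/2}d\delta$ is assigned its Hadamard finite part (fp), which is its value by continuation in $d$. At $a=1$ one has $1+U=(1+b)(1+c)$, so that
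\begin{equation}\label{jac}
db\,dc=dU\,\frac{db}{1+b},\qquad 0<b<U .
\end{equation}

\section{Results}

\paragraph{Networks with at most one loop.}
The bubble and all proper subnetworks of the two-loop diagrams have at most two routes. If there are two, $Y_1-Y_2$ is a centred Gaussian, and each route is chosen with probability $1/2$. Moreover, the squares of $\min(Y_1,Y_2)$ and $\max(Y_1,Y_2)$ have the same law and add up to $Y_1^2+Y_2^2$. For all these networks,
\begin{equation}\label{oneloop}
M_A=L_A=L_A^{\rm kin},
\end{equation}
where $L^{\rm kin}$ is the mean length with kinetic weights. This explains why the first-order result of Ref.~\cite{MH89} survives, and it shows that $\chi$ has no term of order $\eps$.

\paragraph{The bridge.}
Put $P=e_1-e_2$ and $Q=e_3-e_4$. Up to a common term, the routes $(1,3)$ and $(2,4)$ have free energies $\pm(P+Q)/2$. The routes $(1,5,4)$ and $(2,5,3)$ have $e_5\pm(P-Q)/2$.

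The reflection $(P,Q)\to(-P,-Q)$ exchanges the use of line 1 with that of line 2, and of line 3 with that of line 4. Line 5 is used when $2e_5<|P-Q|-|P+Q|$, and $(Q,e_5)\to(-Q,-e_5)$ reverses this inequality. Both reflections preserve the measure. Every line is therefore used with probability $1/2$, and again $L=L^{\rm kin}$.

\paragraph{The nested diagram.}
After subtracting $e_2+e_3$, the three routes have free energies $e_1-e_2-e_3$, $e_4$ and $e_5$. These are independent, with variances $a$, $b$ and $c$. Two centred Gaussians with correlation $\cos\theta$ are both positive with probability $(\pi-\theta)/2\pi$. For the first route the relevant correlation is $a/\sqrt{(a+b)(a+c)}=a/\sqrt{a^2+U}$. The three routes are thus chosen with probabilities
\begin{equation}\label{probs}
p_r=\frac12-\frac{\theta_r}{2\pi},\qquad
\theta_r=\arctan\frac{\sqrt U}{r},\qquad r=a,b,c .
\end{equation}
The kinetic probabilities are $1/2$, $1/4$, $1/4$. Hence
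\begin{equation}\label{dL}
L-L^{\rm kin}=\frac1{2\pi}\Big[(s_2+s_3-s_1)\,\theta_a
+b\Big(\frac\pi2-\theta_b\Big)+c\Big(\frac\pi2-\theta_c\Big)\Big].
\end{equation}

This is the diagram on which the objection of Refs.~\cite{JS07,JS12} rests. There each route was given the static weight $1/3$, which amounts to setting all line free energies to zero. Line 1 then keeps the weight $1/3$ as the inner bubble shrinks, in conflict with the weight $1/2$ in the counterterm diagram.

With (\ref{probs}), $p_a\to1/2$ as $\delta=b+c\to0$. In fact (\ref{dL}) is a series in \emph{odd} powers of $\sqrt\delta$, so it contributes no logarithmic subdivergence. The subdivergence poles are those of the kinetic theory, and the same counterterms cancel them.

The leading odd term is also accounted for. The inner bubble shifts the mean free energy of its arm by $h=-\sqrt{\delta/2\pi}$. In the one-loop diagram such a shift changes the probability of line 1 by $h/\sqrt{2\pi a}=-\sqrt{\delta/a}/2\pi$, which agrees with (\ref{probs}). This term is therefore removed by the shift of $K_c$.

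\paragraph{Difference from the kinetic exponent.}
Only (\ref{dL}) contributes to $\ln(V_L/V_{L^{\rm kin}})$ up to order $u^2$. Write $s=s_2+s_3$. At fixed $a$ the remaining measure is $s\,ds$, and
\[
\int_0^a s\,ds=\frac{a^2}2,\qquad \int_0^a s\,(2s-a)\,ds=\frac{a^3}6 .
\]
Using the symmetry $b\leftrightarrow c$, the constant in (\ref{pole}) is
\begin{equation}\label{J1}
J_1=\frac{T_1+6T_2}{12\pi},\qquad T_1=J[a^3\theta_a],\qquad
T_2=J\big[a^2b\,(\tfrac\pi2-\theta_b)\big].
\end{equation}

For $T_1$ we use (\ref{jac}) with $U=t^2$ and $b=yU$. For $T_2$ we set $b=1$ instead and substitute $U=t^2$, $a=yU$. This gives
\begin{align}
T_1&=2\int_0^1dy\;{\rm fp}\!\int_0^\infty\frac{\arctan t\;dt}{t^3(1+yt^2)},\\
T_2&=2\int_0^1y^2dy\int_0^\infty\frac{t\arctan(1/t)\;dt}{1+yt^2}.
\end{align}
We need the elementary integrals
\[
{\rm fp}\!\int_0^\infty\frac{\arctan t}{t^3}\,dt=-\frac\pi4,\qquad
\int_0^\infty\frac{\arctan t\;dt}{t(1+yt^2)}=\frac\pi2\ln\big(1+y^{-1/2}\big).
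\]
In $T_1$ write $(1+yt^2)^{-1}=1-yt^2(1+yt^2)^{-1}$, and in $T_2$ substitute $t\to1/t$. Then
\begin{align}
T_1&=-\frac\pi2-\pi\int_0^1y\ln\big(1+y^{-1/2}\big)\,dy=-\frac{11\pi}{12},\\
T_2&=\pi\int_0^1y\ln\big(1+y^{1/2}\big)\,dy=\frac{7\pi}{24}.
\end{align}
Thus $J_1=5/72$, and (\ref{rule}) yields
\begin{equation}\label{diff}
D-D_{\rm kin}=\frac{5}{882}\,\eps^2+O(\eps^3).
\end{equation}

\paragraph{A check of the normalization.}
We now recompute the known value of $D_{\rm kin}=1/\nu_{\rm kin}$ from the same diagram and the same rule. Following Ref.~\cite{JS07}, replace each kinetic line probability $2^{-n}$ by $m^n$, and call the resulting function (\ref{VO}) $V_m$. The values $m=0$, $1/2$ and $1$ measure the red bonds, the kinetic walk and the backbone.

Only lines 4 and 5 of the full nested diagram carry $m^2$. Hence
\[
V_m=1+(m-1)uI_1+u^2\big(m^2I_2+\text{terms affine in }m\big),\qquad
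I_1=\tfrac12\Gamma(\eps/2)\,\tau^{-\eps/2}.
\]
The first-order term gives $d_B-d_{\rm red}=u_*+O(\eps^2)$, as required by Table~\ref{input}. With $b=a\rho y$, $c=a\rho(1-y)$ and $v=y(1-y)$, we have
\begin{align*}
I_2&=\frac14\int da\,db\,dc\;a^2(b+c)\,U^{-d/2}\exp[-\tau(a+b+c)]\\
&=\frac{\Gamma(\eps)}{4\tau^{\eps}}\int_0^1dy\int_0^\infty
\frac{\rho^{-1+\eps/2}\,d\rho}{(1+\rho)^{\eps}(1+\rho v)^{d/2}}\\
&=\frac{\Gamma(\eps)}{4\tau^{\eps}}\int_0^1dy\,\Big[\frac2\eps-\ln v-\frac32+O(\eps)\Big]
=\frac{\Gamma(\eps)}{4\tau^{\eps}}\Big[\frac2\eps+\frac12+O(\eps)\Big].
\end{align*}
The double pole cancels in $I_2-I_1^2/2=\tau^{-\eps}[1/(8\eps)+O(1)]$. Since
\[
\ln V_{1/2}-\tfrac12(\ln V_0+\ln V_1)=-\tfrac14u^2\big(I_2-I_1^2/2\big)+O(u^3),
\]
the constant in (\ref{pole}) is $J_0=-1/16$. Therefore
\begin{equation}\label{Dkin}
D_{\rm kin}=\frac{d_B+d_{\rm red}}2-\frac{\eps^2}{196}+O(\eps^3)
=2-\frac{2\eps}{21}-\frac{593}{18522}\,\eps^2+O(\eps^3).
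\end{equation}
Its inverse is exactly the published series (\ref{kin}).

\paragraph{The end-to-end exponent.}
Adding (\ref{diff}) and (\ref{Dkin}) gives
\begin{equation}\label{D}
D=\frac{d_B+d_{\rm red}}2+\Big(\frac{\eps}{42}\Big)^2+O(\eps^3)
=2-\frac{2\eps}{21}-\frac{244}{9261}\,\eps^2+O(\eps^3).
\end{equation}
By (\ref{nuchi}), our main result is
\begin{equation}\label{main}
\boxed{\;\nu_{p_c}=\frac12+\frac{\eps}{42}+\frac{143}{18522}\,\eps^2+O(\eps^3).\;}
\end{equation}
In units of $42^{-3}$ the second-order coefficient is $572$, compared with $677$ in Ref.~\cite{JS07} and $880$ in Ref.~\cite{Ferber04}.

\paragraph{The fluctuation exponent.}
By (\ref{oneloop}), only the two full two-loop networks contribute to $\ln(V_M/V_L)$ up to order $u^2$. To find $M-L$, write $Y_j=\mathbf v_j\cdot\mathbf g$ with a standard Gaussian vector $\mathbf g$. The vector $\mathbf v_j$ has components $\sqrt{s_i}$ on route $j$ and zero elsewhere. Then $X=\mathbf g\cdot\nabla X$ and $|\nabla X|^2=\ell$. Gaussian integration by parts gives
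\[
M-L=\E[X\nabla^2X]
=-\sum_{j<l}\frac{|\mathbf v_j-\mathbf v_l|}{\sqrt{2\pi}}\;
\E\Big[Y_j\prod_{n\neq j,l}\Theta(Y_n-Y_j)\,\Big|\,Y_j=Y_l\Big],
\]
where $\Theta$ is the step function.

Integrate by parts once more in the conditional average. The term in which $\Theta(Y_n-Y_j)$ is differentiated equals $-(\mathbf v_j\cdot\mathbf n)\,\Pi_{jln}/\sqrt{2\pi}$. Here $\mathbf n$ is the outward unit normal to the side $jl$ of the triangle $\mathbf v_j\mathbf v_l\mathbf v_n$, taken within its plane. The factor $\Pi_{jln}$ is the probability that these three routes are minimal, given that they tie. By the divergence theorem, the sum of $|\mathbf v_j-\mathbf v_l|\,\mathbf v_j\cdot\mathbf n$ over the three sides is twice the area. Thus
\begin{equation}\label{area}
M-L=\frac1\pi\sum_{j<l<n}\Pi_{jln}\,{\rm Area}(\mathbf v_j,\mathbf v_l,\mathbf v_n).
\end{equation}
This is a case of the known Gaussian representation of intrinsic volumes \cite{Tsirelson85}.

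In both diagrams every triple of routes forms a triangle with squared sides $a+b$, $b+c$, $c+a$, whose area is $\sqrt U/2$. The nested diagram has one triple, with $\Pi=1$. The bridge has four, each with $\Pi=1/2$, because the remaining free energy difference is a centred Gaussian. So $M-L$ equals $\sqrt U/2\pi$ and $\sqrt U/\pi$, respectively.

The integrations at fixed $a,b,c$ supply the factors $a^2/2$ and $ab$. Neither integrand has a logarithmic subdivergence. Equation~(\ref{jac}) and the symmetry of $U$ give
\begin{align}
J[a^2\sqrt U]&={\rm fp}\!\int_0^\infty U^{-5/2}\ln(1+U)\,dU=-\frac{2\pi}3,\\
J[ab\sqrt U]&=\frac13J[U^{3/2}]=\frac13\int_0^\infty U^{-3/2}\ln(1+U)\,dU=\frac{2\pi}3 .
\end{align}
The constant in (\ref{pole}) is therefore
\[
J_2=\frac1{4\pi}\Big(-\frac{2\pi}3\Big)+\frac1\pi\cdot\frac{2\pi}3=\frac12 .
\]
It follows that $2\omega-D=2\eps^2/49+O(\eps^3)$, and hence
\begin{equation}\label{chi}
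\omega=1-\frac{\eps}{21}+\frac{67}{9261}\,\eps^2+O(\eps^3),\qquad
\boxed{\;\chi=\frac12+\frac{\eps^2}{98}+O(\eps^3).\;}
\end{equation}

\paragraph{Comparison with numerical work.}
Table~\ref{compare} evaluates our series in two ways. The first is direct substitution into (\ref{main}). The second adds to (\ref{D}) the cubic term that enforces the exact value $D=1$ in $d=1$, as was done for the chemical distance in Ref.~\cite{JS00}. We treat the kinetic series in the same two ways.

\begin{table}[ht]
\caption{Values of $\nu_{p_c}$. MC: Monte Carlo simulation of short walks. EE: exact enumeration of long walks. RG: two-loop series. Enumerations in higher dimensions are reported in Ref.~\cite{FJ17} and are not compared here.}
\label{compare}
\centering
\begin{tabular}{lllll}
\hline
 & $d=2$ & $d=3$ & $d=4$ & $d=5$\\
\hline
MC \cite{BJ08} & 0.782(3) & 0.667(3) & 0.586(3) & \\
EE \cite{FJ12,FJ14} & 0.7754(15) & 0.6433(4) & & \\
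\hline
RG \cite{Ferber04}, direct & 0.785 & 0.678 & 0.595 & 0.536\\
RG kinetic, Eq.~(\ref{kin}), direct & 0.741 & 0.654 & 0.584 & 0.533\\
RG kinetic, constrained at $d=1$ & 0.801 & 0.673 & 0.589 & 0.533\\
\hline
This work, Eq.~(\ref{main}), direct & 0.719 & 0.641 & 0.579 & 0.532\\
This work, constrained at $d=1$ & 0.790 & 0.664 & 0.584 & 0.532\\
\hline
\end{tabular}
\end{table}

In $d=3$, both procedures place the new series closer to the long-chain enumeration than the kinetic one. The spread between the procedures shows, however, that the close agreement of $0.641$ with $0.6433(4)$ is partly fortuitous. At this order the expansion does not match the precision of enumeration in $d=2,3$.

The scaling form (\ref{form}) allows a test that does not depend on truncating a series. It gives
\begin{equation}\label{entropy}
\ln Z_N\simeq-N\ln K_c+N^\chi\,\Xi ,
\end{equation}
where $\Xi$ is a random variable of order one. Its mean has no reason to vanish, since taking a minimum is not symmetric under $e_i\to-e_i$. The mean entropy per step should then approach its limit as $N^{-\zeta}$ with $\zeta=1-\chi$. Fricke and Janke found a correction of this form empirically, with $\zeta=0.48(3)$, alongside $\chi=0.500(1)$ \cite{FJ14}. These values satisfy the relation.

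The truncated series (\ref{chi}) itself gives $\chi\approx0.59$ in $d=3$ and misses the measured value. Higher orders must be important there, as they are for the percolation exponent $\eta$, whose two-loop series gives $-0.34$ instead of about $-0.05$. What (\ref{chi}) predicts is that $\chi$ lies slightly above $1/2$ just below six dimensions, so $d=5$ is the natural place to test it.

\section{Conclusions}

We have considered equally weighted SAWs on critical percolation clusters near six dimensions. Small blobs give every line of a diagram a random free energy whose variance cannot be tuned away. Once this is included, the two-loop obstruction behind the conjecture of Refs.~\cite{JS07,JS12} disappears. The walks are governed by a zero-temperature fixed point of the kind proposed in Ref.~\cite{LDM91}, which turns out to be accessible to perturbation theory.

Its exponents are given by Eqs.~(\ref{main}) and (\ref{chi}). For the equilibrium problem, the first replaces both published second-order series for $\nu_{p_c}$, and it separates equilibrium walks from kinetic ones at order $\eps^2$. The second shows that $\chi=1/2$ holds to first order in $\eps$ but is not an identity valid in all dimensions. Precise analytical values in two and three dimensions will require higher orders of the expansion (\ref{V}).

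\end{document}
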